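\documentclass[prd,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\B{{\mathcal B}}
\def\A{{\mathcal A}}
\def\W{{\mathcal W}}
\def\M{{\mathsf M}}
\def\K{{\mathsf K}}
\def\J{{\mathsf J}}
\def\s{{\rm s}}

\begin{document}
\title{Causal mutual friction in relativistic superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the initial-value problem for a rotating relativistic superfluid coupled to a normal component by vortex mutual friction. The standard force law makes this problem ill-posed, and the known remedy adds vortex inertia and tension to the dynamics. We determine when the original two-fluid variables suffice, allowing the force to be any covariant function of the two fluxes and their first derivatives. Strong hyperbolicity and the second law require the friction coefficients across and along the rotation axis to satisfy $\Gamma_\perp=\Gamma_\parallel+(\Omega/2)\,\partial\Gamma_\parallel/\partial\Omega$, where $\Omega$ is the local rotation rate. Conversely, given positive coefficients related in this way and any stable, causal, non-barotropic equation of state (entrainment included), we construct a force for which the equations near corotation are causal, symmetric hyperbolic, consistent with the second law and locally well-posed when coupled to gravity. If both coefficients are proportional to the vortex density, their ratio must be $2/3$. For fluids that interact only through friction and gravity we give the force in closed form.
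\end{abstract}

\maketitle

\section{Introduction}

The neutrons inside a mature neutron star are expected to be superfluid, in which case their rotation is carried by a dense array of quantised vortices. The rest of the matter scatters off these vortices. The resulting mutual friction \cite{hv,als} sets the rate at which angular momentum is exchanged in a pulsar glitch \cite{sourie}, and it damps oscillations that gravitational radiation would otherwise drive unstable \cite{lm}. As realistic stellar models are relativistic, we need a description of this friction that can be evolved together with the Einstein equations.

Covariant force laws have been available for some time. Langlois, Sedrakian and Carter \cite{lsc} and Andersson, Wells and Vickers \cite{awv} balanced the Magnus force on a vortex against a drag. The latter authors eliminated the vortex velocity, leaving a closed system for the two fluids alone. Other work has included the vortex energy \cite{gusakov} and the Iordanskii force \cite{gah}. However, Feng, Most and Gavassino \cite{fmg} recently showed that the usual force-balance models without line tension are ill-posed, because the Donnelly--Glaberson instability \cite{gjo} extends to arbitrarily short wavelengths. They resolved this by giving the vortices inertia and tension, and they found the conditions under which the enlarged system is causal and strongly hyperbolic. Their model has additional dynamical fields, which they evolve implicitly. This leaves open the question of whether such fields are needed, or whether a different force law would make the two-fluid system itself well-posed.

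In this paper we answer this question for forces that depend on the fluxes and their first derivatives. The answer involves the friction \emph{along} the rotation axis, which was allowed for by Bekarevich and Khalatnikov \cite{bk} (see also \cite{gusakov}) but is usually set to zero. Hyperbolicity ties it to the transverse friction by a sum rule. Whenever the sum rule holds we construct, under mild conditions, a causal and well-posed model with no additional fields. Its linearisation about a corotating star differs from that of \cite{awv} only by the longitudinal term. The idea of using terms of higher order in the departure from equilibrium to control the characteristics is familiar from first-order relativistic viscosity \cite{bdn,kovtun} and from two-phase flow \cite{ppf}. To our knowledge, the sum rule and the force laws that satisfy it are new.

\section{Newtonian model}
\label{newt}

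The mechanism is easiest to see for an incompressible superfluid, with velocity $v_i$, moving through a normal fluid whose motion is prescribed. This section serves as motivation, and the general argument follows later. Let $w_i$ be the velocity of the normal fluid relative to the superfluid. The Hall--Vinen force per unit mass is
\beq
f=\B\,|\W|\,w_\perp+\B'\,w\times\W \ ,\qquad \W=\nabla\times v \ ,
\label{hv}
\eeq
where $w_\perp$ is the part of $w$ orthogonal to $\W$. Since this force contains derivatives of $v$, it contributes to the principal part of the equations. A short wave $\delta v\propto e^{i(k\cdot x-\sigma t)}$ satisfies, in the superfluid frame,
\beq
\sigma\,\delta v_i=-\left[{\partial f_i\over\partial(\partial_jv_l)}\,k_j\,\delta v_l\right]_{\rm t} \ ,
\label{newtsymb}
\eeq
where the subscript t denotes projection orthogonal to $k$. If $k$, $w$ and $\W$ are parallel, \eqref{hv} gives $\sigma=kw(\B'\pm i\B)$. The growth rate is unbounded, and this is the problem identified in \cite{fmg}.

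The frequencies in \eqref{newtsymb} would be real if $\partial f_i/\partial(\partial_jv_l)$ were symmetric in $i$ and $l$. A dissipative force can have this property. As an example, take
\beq
f_i={64\over3\pi}\,\B\oint\xi_i\,(\xi\cdot w)\,|\nabla(\xi\cdot v)|\,d\xi \ ,
\label{newtlaw}
\eeq
where $\oint d\xi$ is the average over unit vectors $\xi$. The derivative of the integrand with respect to $\partial_jv_l$ is proportional to $\xi_i\xi_l$, and clearly $w\cdot f\ge0$. For rigid rotation, $\partial_jv_l=\epsilon_{jlm}\Omega_m$, we have $|\nabla(\xi\cdot v)|=\Omega\sin\vartheta$, with $\vartheta$ the angle between $\xi$ and the axis. The averages of $\sin\vartheta$ and $\sin^3\vartheta$ are $\pi/4$ and $3\pi/16$, so
\beq
f=2\B\Omega\left(w_\perp+{2\over3}\,w_\parallel\right) \ .
\label{twothirds}
\eeq
We recover the transverse friction of \eqref{hv}, but a longitudinal term has appeared.

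This term is a direct consequence of the symmetry. Near rigid rotation, the general force linear in $w$ is
\beq
f=\Gamma_\perp w_\perp+\Gamma_\parallel w_\parallel+\Gamma_\times\,w\times\hat\Omega \ ,
\label{linear}
\eeq
where $\hat\Omega$ is the unit vector along the axis and the coefficients depend on $\Omega$. The symmetry implies that $\partial f_i/\partial\Omega_i=\epsilon_{jli}\,\partial f_i/\partial(\partial_jv_l)=0$. Taking this divergence of \eqref{linear}, we arrive at
\beq
\Gamma_\perp=\Gamma_\parallel+{\Omega\over2}\,{\partial\Gamma_\parallel\over\partial\Omega} \ .
\label{sumrule}
\eeq
So far the symmetry is only a convenient assumption, and we have ignored the back-reaction on the normal fluid. We will now show that \eqref{sumrule} is the correct condition for the full relativistic problem.

\section{The relativistic two-fluid model}
\label{model}

We use the variational description of two fluids \cite{livrev}, with the signature $(-+++)$ and $c=1$. The fluxes are $n^a=nu^a$ for the superfluid and $s^a=su_\s^a$ for the entropy, with
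\beq
u_\s^a=\gamma\,(u^a+w^a) \ ,\qquad u^aw_a=0 \ ,\qquad\gamma=(1-w^2)^{-1/2} \ .
\eeq
A smooth function $\Lambda(n,s,n^as_a)$ determines the momenta $\mu_a=\partial\Lambda/\partial n^a$ and $\theta_a=\partial\Lambda/\partial s^a$, as well as
\beq
T^a{}_b=\Psi\delta^a_b+n^a\mu_b+s^a\theta_b \ ,\qquad\Psi=\Lambda-n^a\mu_a-s^a\theta_a \ .
\eeq
The eight equations for $U=(n^a,s^a)$ are
\beq
\nabla_an^a=0 \ ,\qquad\nabla_aT^{ab}=0 \ ,\qquad2n^a\nabla_{[a}\mu_{b]}=f_b \ ,
\label{eom}
\eeq
where $u^bf_b=0$. With $\mu=-u^a\mu_a$ and $T=-u_\s^a\theta_a$, they imply
\beq
2s^a\nabla_{[a}\theta_{b]}+\theta_b\nabla_as^a=-f_b \ ,\qquad T\,\nabla_as^a=\gamma\,w^af_a \ .
\label{entropy}
\eeq
Hence the second law is the statement that $w^af_a\ge0$.

Let $h_a^b=\delta_a^b+u_au^b$ and $D_a=h_a^b\nabla_b$. Indices $i,j,l,m$ refer to an orthonormal frame orthogonal to $u^a$ at the point in question. By a \emph{state} we mean the values of $U$ and $D_jU$ at that point. By a \emph{first-order law} we mean a force $f_a$ that is a smooth covariant function of the state. A force containing time derivatives is also covered, provided that \eqref{eom} can be solved for them, since we may substitute the solution back into $f_a$. The law of \cite{awv} is of this kind near corotation.

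An \emph{equilibrium state} has $w=0$ and a common flow without shear or expansion,
\beq
D_ju_l=D_ju_{\s\,l}=\epsilon_{jlm}\Omega_m \ ,
\eeq
while $D_jn$ and $D_js$ are arbitrary. This is the situation at each point of a rigidly corotating star. If the second law holds in a neighbourhood of such a state, then reversing $w$ at fixed $D_jU$ shows that $f$ vanishes there whenever $w=0$. The linearised force therefore depends only on $\delta w$. In the absence of density gradients, covariance requires it to have the form \eqref{linear}, with coefficients that depend on $(n,s,\Omega)$. We say that a law \emph{has} given coefficients on a set of equilibrium states if its linearisation is \eqref{linear} throughout that set. As the canonical vorticity in equilibrium is $2\mu\Omega^a$, the standard law \cite{lsc,awv} has
\beq
\Gamma_\perp=2n\mu\Omega\,\B \ ,\qquad\Gamma_\times=2n\mu\Omega\,\B' \ ,\qquad\Gamma_\parallel=0 \ .
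\label{standard}
\eeq

Next we need some conditions on the equation of state. These only involve comoving fluids. Let $\varepsilon(n,s)=-\Lambda$ be the energy density for $w=0$, let $\K$ be its Hessian, and let $\M$ be the symmetric $2\times2$ matrix that maps $(n_a,s_a)$ to $(\mu_a,\theta_a)$. The off-diagonal element of $\M$ represents entrainment. We also introduce the column vectors
\beq
\mathsf e=(n,s) \ ,\qquad\mathsf m=\M\mathsf e=(\mu,T) \ ,\qquad\mathsf d=(1/n,-1/s) \ ,
\eeq
noting that $\mathsf d\cdot\mathsf e=0$. We assume throughout that the matter is \emph{stable}, meaning that $n,s,\mu,T>0$ and that $\M$ and $\K$ are positive definite. Writing $\mathsf r=(\delta n^0,\delta s^0)$, $\mathsf v_i=(\delta n_i,\delta s_i)$ and $\mathsf p_i=(\delta\mu_i,\delta\theta_i)$, we find that $\mathsf p_i=\M\mathsf v_i$ at $w=0$, where the principal part of the equations is
\beq
\partial_t\mathsf r+\partial_i\mathsf v_i=0 \ ,\qquad\M\,\partial_t\mathsf v_i+\K\,\partial_i\mathsf r=0 \ .
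\label{sound}
\eeq
The squares of the two sound speeds are the eigenvalues of $\M^{-1}\K$, and the equation of state is \emph{causal} if both are below one. It is \emph{non-barotropic} if
\beq
\mu\,{\partial\Psi\over\partial s}\ne T\,{\partial\Psi\over\partial n} \ ,
\label{nonbaro}
\eeq
that is, if the pressure varies with composition at fixed energy density.

Finally, write the principal part of \eqref{eom} at a general state as $\partial_t\delta U+\A^j\partial_j\delta U$ in the frame of $u^a$, and put $\A(k)=\A^jk_j$ for a unit vector $k$. We call the system \emph{strongly hyperbolic} if there is a positive definite matrix $H$, continuous in the state and in $k$, such that $H\A(k)$ is symmetric. (The usual definition asks for $H$ to be smooth \cite{st}.) The system is \emph{symmetric hyperbolic} if $H$ is smooth and independent of $k$, and \emph{causal} if the eigenvalues of $\A(k)$ have modulus below one. When both hold, $H(1+\A^j\nu_j)$ is positive for all $|\nu|\le1$, so the system is symmetric hyperbolic for every spacelike slicing.

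We can now state our two main results.
\begin{enumerate}
\item[(A)] Suppose that a first-order law obeys the second law and is strongly hyperbolic in a neighbourhood of an equilibrium state with $\Omega>0$ and no density gradients. Then its coefficients satisfy \eqref{sumrule} at that state.
\item[(B)] Let $\mathcal C$ be a compact set of equilibrium states with $\Omega>0$, on which the equation of state is causal and non-barotropic. Let $\Gamma_\perp$, $\Gamma_\parallel$ and $\Gamma_\times$ be smooth functions of $(n,s,\Omega)$ that satisfy \eqref{sumrule}, with $\Gamma_\perp,\Gamma_\parallel>0$ on $\mathcal C$. Then there is a first-order law with these coefficients on $\mathcal C$ that obeys the second law, and is causal and symmetric hyperbolic, in a neighbourhood of $\mathcal C$.
\end{enumerate}

\section{The sum rule}
\label{necessary}

To prove (A) we will use the following fact twice. Suppose that the matrices $\A_0+t\A_1+o(t)$ have symmetrisers $H(t)$ that tend to a positive definite $H_0$ as $t\to0^+$. Let $\mathcal P$ be the projection onto the kernel of $\A_0$ along its range. Then \emph{the restriction of $H_0$ to the kernel symmetrises $\mathcal P\A_1$}. To see this, take $x$ and $y$ in the kernel, divide the symmetry relation by $t$ and pass to the limit. This shows that $x\cdot H_0\A_1y$ is symmetric in $x$ and $y$. As $H_0\A_0$ is symmetric, the range of $\A_0$ is $H_0$-orthogonal to the kernel, and we may replace $\A_1$ by $\mathcal P\A_1$.

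Now start from the equilibrium state in (A), with $\hat\Omega=\hat z$, and add a small counterflow $w=\epsilon\hat z$ at fixed $D_jU$. These states are invariant under rotations about $\hat z$. By averaging, we may assume that the symmetriser respects these rotations.

At $\epsilon=0$ the symbol is given by \eqref{sound}. Its kernel consists of the four transverse modes, $\mathsf r=0$ and $k_i\mathsf v_i=0$. The transverse momenta $\mathsf p_{\rm t}$ provide coordinates on this kernel and vanish on the range. For these modes the principal part of the force is
\beq
\delta f_i=\epsilon\sum_{I=1,2}C^{I}_{ijl}\,\partial_j\mathsf p^I_l+O(\epsilon^2) \ ,
\eeq
where $I$ labels the two fluids. Each $C^I_{ijl}$ is invariant under rotations about $\hat z$, which leaves seven free coefficients. Dropping the label $I$ and writing $\J=\hat z\times$, the contribution of one fluid to $\delta f/\epsilon$ has the components
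\begin{align}
\perp:&\qquad(a_1+b_1\J)\,\partial_z\mathsf p_\perp+(a_2+b_2\J)\,\nabla_\perp\mathsf p_z \ ,\nonumber\\
z:&\qquad a_3\,\partial_z\mathsf p_z+a_4\,\nabla_\perp\cdot\mathsf p_\perp+b_3\,(\nabla\times\mathsf p)_z \ .
\label{seven}
\end{align}

Some of these coefficients are fixed by \eqref{linear}. A change $\delta\Omega$ in the rotation vector corresponds to $\mathsf p^I=\mathsf m^I\,\delta\Omega\times x$. Taking $\delta\Omega$ along $\hat z$ and comparing the $z$ components of the force, and then taking it along $\hat y$ and comparing the $y$ components, we obtain
\beq
{\partial\Gamma_\parallel\over\partial\Omega}=2\sum_I\mathsf m^Ib_3^I \ ,\qquad{\Gamma_\perp-\Gamma_\parallel\over\Omega}=\sum_I\mathsf m^I\left(b_2^I-b_1^I\right) \ .
\label{match}
\eeq
It is therefore enough to show that $b_1^I=0$ and $b_2^I=b_3^I$.

The transverse projection removes the gradient terms from the two momentum equations in \eqref{eom} and \eqref{entropy}. The entropy production only contributes to the principal part at order $\epsilon^2$ or higher. Hence
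\beq
n\,\partial_t\delta\mu_{\rm t}=\delta f_{\rm t} \ ,\qquad s\,(\partial_t+\epsilon\,\partial_z)\,\delta\theta_{\rm t}=-\delta f_{\rm t}+O(\epsilon^2) \ .
\eeq
From this we read off the matrix $\mathcal P\A_1$, with $\epsilon$ as the small parameter,
\beq
S(k)=\begin{pmatrix}0&0\\0&k_z\end{pmatrix}-\begin{pmatrix}C^1/n&C^2/n\\-C^1/s&-C^2/s\end{pmatrix} \ .
\label{reduced}
\eeq
Each entry is a $2\times2$ block, and $C^I$ is the transverse part of $C^I_{ijl}k_j$. For $k=(\sin\vartheta,0,\cos\vartheta)$, in the basis $(\cos\vartheta,0,-\sin\vartheta)$ and $\hat y$, equation \eqref{seven} gives
\beq
C^I=a_1^I\cos\vartheta+b_1^I\cos^2\vartheta\begin{pmatrix}0&-1\\1&0\end{pmatrix}-R^I\sin^2\vartheta \ ,\qquad R^I=\begin{pmatrix}a_5^I\cos\vartheta&b_3^I\\b_2^I&0\end{pmatrix} \ ,
\label{blocks}
\eeq
with $a_5=a_1+a_2-a_3+a_4$. By the fact quoted above, $S(k)$ has a symmetriser that is continuous in $k$.

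First consider waves along the axis, $\vartheta=0$. Identifying the transverse plane with the complex numbers, $S$ becomes a complex $2\times2$ matrix with $C^I=a_1^I+ib_1^I$. Its determinant is $-C^1/n$ and its trace is $1-C^1/n+C^2/s$. Both must be real, so
\beq
b_1^1=b_1^2=0 \ .
\label{bone}
\eeq

Next consider waves at a small angle to the axis. Using \eqref{bone}, we have
\beq
{S\over\cos\vartheta}=\mathsf S\otimes1+\sin^2\vartheta\;\,\mathsf d\otimes(R^1,R^2)+O(\vartheta^4) \ ,\qquad\mathsf S=\begin{pmatrix}0&0\\0&1\end{pmatrix}-\mathsf d\,(a_1^1,a_1^2) \ .
\eeq
The real matrix $\mathsf S$ satisfies $\mathsf e^{\rm T}\mathsf S=(0,s)$, so $\mathsf e$ is not one of its left eigenvectors. This has two consequences. Firstly, $\mathsf S$ is not a multiple of the identity. As it is diagonalisable with real eigenvalues, these eigenvalues $\lambda_\pm$ are distinct. Let $\mathsf x_\pm$ and $\mathsf y_\pm$ be the right and left eigenvectors, with $\mathsf y_\pm\cdot\mathsf x_\pm=1$. Secondly, $\mathsf y_\pm\cdot\mathsf d\ne0$, because only multiples of $\mathsf e$ are orthogonal to $\mathsf d$.

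We now apply the same fact to $S/\cos\vartheta-\lambda_\pm$, with $\sin^2\vartheta$ as the small parameter. The kernel is the plane $\mathsf x_\pm\otimes\mathbb R^2$, and on it the first-order matrix is
\beq
(\mathsf y_\pm\cdot\mathsf d)\sum_I\mathsf x_\pm^I\,R^I\big|_{\vartheta=0} \ .
\eeq
The limiting symmetriser belongs to $k=\hat z$. It is invariant under rotations of this plane, and is therefore a multiple of the identity there. It follows that the displayed matrix is symmetric, i.e.\ $\sum_I\mathsf x_\pm^I(b_2^I-b_3^I)=0$. Since $\mathsf x_+$ and $\mathsf x_-$ form a basis,
\beq
b_2^I=b_3^I \ .
\label{btwo}
\eeq
Inserting \eqref{bone} and \eqref{btwo} in \eqref{match} gives \eqref{sumrule}, which proves (A).

The calculation tells us two more things. Suppose that the gradients enter the force only through the vorticities of the two fluids. Since $(\nabla\times\mathsf p)_\perp=\J(\partial_z\mathsf p_\perp-\nabla_\perp\mathsf p_z)$, we then have $b_2^I=-b_1^I$, and all the $b$ coefficients vanish. By \eqref{match}, such a law can only be strongly hyperbolic if the friction is isotropic and independent of $\Omega$. \emph{Any admissible friction that grows with the vortex density must also depend on other gradients}, such as the shear. For the standard law $C^1=-n(\B'+i\B)$ at $\vartheta=0$, and we recover the complex speeds of Section~\ref{newt}.

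Moreover, purely transverse friction is excluded even if we only ask for $H$ and $H^{-1}$ to be bounded. Suppose that $\Gamma_\parallel=0$ at the state in question. By the second law, $\partial f_z/\partial w_z$ then has a minimum there as a function of the gradients, so $b_3^I=0$. At $\vartheta=\pi/2$, equations \eqref{reduced} and \eqref{blocks} give $S^2=0$. A symmetrisable nilpotent matrix vanishes, so $b_2^I=0$, and \eqref{match} and \eqref{bone} give $\Gamma_\perp=0$. This argument uses only two fixed directions $k$, so a convergent subsequence of symmetrisers can take the place of continuity.

\section{An explicit force law}
\label{explicit}

Before proving (B), we consider the case $\Lambda=-\varepsilon_1(n)-\varepsilon_2(s)$, with sound speeds $c_1,c_2<1$. Here the force can be written in closed form, and no restriction on the gradients is needed. The system consists of two perfect fluids, with pressures $P_I$, which obey
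\beq
\nabla_aT_1^{ab}=f^b \ ,\qquad\nabla_aT_2^{ab}=-f^b \ .
\label{twoeq}
\eeq
We use the standard symmetric form of these equations \cite{godunov,gl}. In terms of $\beta_1^a=u^a/\mu$ and $\beta_2^a=u_\s^a/T$ we have $T_I^{ab}=\partial(P_I\beta_I^a)/\partial\beta_{Ib}$, so $A_I^{abc}=\partial T_I^{ab}/\partial\beta_{Ic}$ is symmetric in $b$ and $c$. In the rest frame of the first fluid,
\beq
A_1^{abc}\nu_ax_bx_c=n\mu^2\left(\nu_0x_0^2/c_1^2+2x_0\,\nu_ix_i+\nu_0\,x_ix_i\right) \ ,
\eeq
which is positive definite when $\nu_0\ge(\nu_i\nu_i)^{1/2}$ and $\nu\ne0$. The second fluid is analogous.

The key point is that the two symmetric systems may be added with \emph{any} positive relative weight. Choose a constant $0<\zeta<1$ and define
\beq
Z_{ab}={1\over1-\zeta}\,h_b^c\left(\mu\,D_a\beta_{1c}-\zeta\,T\,D_a\beta_{2c}\right) \ .
\eeq
In equilibrium $Z_{jl}=\epsilon_{jlm}\Omega_m$. (The thermodynamic weight, $\zeta=1$, would give a combination that is blind to the common rotation.) The force we propose is
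\beq
f_b=2n\mu\left[{32\over3\pi}\,\B\oint\xi_b\,(\xi^aw_a)\sqrt{|Z\xi|^2+\Omega_*^2}\;d\xi-\B'\,w^aZ_{ab}\right] \ ,
\label{law}
\eeq
where $(Z\xi)_a=Z_{ab}\xi^b$ and the average is over unit vectors orthogonal to $u^a$. The constant $\Omega_*>0$ only serves to make the force smooth, and it may be as small as we like. By the calculation that led to \eqref{twothirds}, this law has the standard coefficients $\Gamma_\perp$ and $\Gamma_\times$ of \eqref{standard} together with $\Gamma_\parallel=2\Gamma_\perp/3$, up to relative corrections of order $\Omega_*^2/\Omega^2$.

The derivative
\beq
{\partial f^b\over\partial Z_{ac}}=2n\mu\left[{32\over3\pi}\,\B\oint\xi^b\xi^c\,{(\xi\cdot w)\,(Z\xi)^a\over\sqrt{|Z\xi|^2+\Omega_*^2}}\;d\xi-\B'\,w^ah^{bc}\right]
\label{jac}
\eeq
is symmetric in $b$ and $c$. Multiply the first of \eqref{twoeq} by $\mu$ and the second by $\zeta T$. For variations $x_I=\delta\beta_I$ and $x_I'$, the principal part is then the symmetric bilinear form
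\beq
\mu\,A_1^{abc}x_{1b}x'_{1c}+\zeta T\,A_2^{abc}x_{2b}x'_{2c}-{1\over1-\zeta}\,{\partial f^b\over\partial Z_{ac}}\,y_by'_c \ ,\qquad y=\mu x_1-\zeta Tx_2 \ .
\eeq
The size of \eqref{jac} is at most a constant times $n\mu(\B+|\B'|)|w|$, whatever the values of $Z$ and $\Omega_*$. Hence the system is causal and symmetric hyperbolic \emph{for all gradients}, as long as $|w|$ is below a positive threshold that is independent of them.

As for the second law, let $\hat w=w/|w|$. The triangle inequality gives
\beq
\oint(\xi\cdot\hat w)^2\,|Z\xi|\,d\xi\ge\left|Z\oint\xi\,(\xi\cdot\hat w)\,|\xi\cdot\hat w|\,d\xi\right|={1\over4}\,|Z\hat w| \ .
\eeq
It follows that
\beq
w^af_a\ge2n\mu\left({8\over3\pi}\,\B-|\B'|\right)w^2\,|Z\hat w| \ .
\eeq
The second law thus holds in every state provided that $|\B'|\le8\B/(3\pi)$. This includes the weak-drag regime, $\B'\ll\B$, expected for electron scattering in a neutron-star core \cite{als}.

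\section{Mutual friction for a general equation of state}
\label{general}

We now prove (B). When the fluids are coupled by the equation of state we can no longer weight them separately. Instead, we first find a suitable symmetriser at $w=0$ and extend it to small counterflow, at the cost of a force linear in the gradients. We then add a second force, which preserves the symmetry and supplies the required coefficients.

At a given point, and in the frame of $u^a$, consider the linear functions of $\delta U$
\beq
N=\delta n^0 \ ,\quad E=\delta T^{00} \ ,\quad\Pi_i=\delta T^{0i} \ ,\quad Q_i=\delta n^i \ ,\quad\tau_{ij}=\delta T^{ij} \ .
\eeq
At $w=0$ we have $E=\mathsf m\cdot\mathsf r$ and $\Pi_i=\mathsf m\cdot\mathsf v_i$, so $(N,E,\Pi_i,Q_i)$ are coordinates on the space of variations for small $w$. Let $\partial_aX$ stand for the function $X$ evaluated on $\delta U=\nabla_aU$. Then \eqref{eom} takes the exact form
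\beq
\partial_tN+\partial_jQ_j=0 \ ,\quad\partial_tE+\partial_j\Pi_j=0 \ ,\quad\partial_t\Pi_i+\partial_j\tau_{ij}=0 \ ,\quad\partial_tQ_i+\partial_j\sigma_{ij}=G_{il}f_l \ .
\label{fluxform}
\eeq
Here the $\sigma_{ij}$ are further linear functions of $\delta U$, obtained by using the first three equations to eliminate the other time derivatives from the superfluid equation. At $w=0$ we have $G_{il}=g\,\delta_{il}$, where $g$ is the first component of $\M^{-1}\mathsf d$. This cannot vanish, since $\M^{-1}\mathsf d$ is a non-zero vector orthogonal to $\mathsf m=(\mu,T)$.

A positive definite form $H$ on the variations is equivalent to an inner product $\langle\,,\rangle$ on the linear functions. If $F_X^j$ denotes the flux that accompanies the coordinate $X$ in \eqref{fluxform}, then $H$ symmetrises the left-hand side precisely when
\beq
\langle F_X^j,X'\rangle=\langle X,F_{X'}^j\rangle
\label{symm}
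\eeq
for all pairs of coordinates $X,X'$. At $w=0$ we choose
\beq
H_0=\mathsf r\cdot\K\M^{-1}\K\,\mathsf r+\mathsf v_i\cdot\K\,\mathsf v_i \ ,
\label{hzero}
\eeq
which is positive definite and symmetrises \eqref{sound}. Note that this is not the physical energy of the perturbation.

For $w\ne0$ we first impose \eqref{symm} on the five conserved quantities, whose fluxes we are not free to change. The conditions are
\beq
\langle Q_j,E\rangle=\langle N,\Pi_j\rangle \ ,\quad\langle Q_j,\Pi_i\rangle=\langle N,\tau_{ij}\rangle \ ,\quad\langle\Pi_j,\Pi_i\rangle=\langle E,\tau_{ij}\rangle \ ,\quad\langle\tau_{ij},\Pi_l\rangle=\langle\tau_{lj},\Pi_i\rangle \ .
\label{four}
\eeq
For the moment, keep only the first and third of these, the symmetric part of the second and the trace over $i=j$ of the fourth. This gives 18 linear equations. At $w=0$ we have $\tau_{ij}=(\Psi_NN+\Psi_EE)\,\delta_{ij}$, with coefficients $\Psi_N(n,s)$ and $\Psi_E(n,s)$ that do not both vanish. Start from the inner products of the coordinates given by \eqref{hzero}, and make the replacements
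\begin{gather}
\langle Q_j,E\rangle\to\langle Q_j,E\rangle+x_j \ ,\qquad\langle Q_j,\Pi_i\rangle\to\langle Q_j,\Pi_i\rangle+y_{ij} \ ,\qquad\langle\Pi_i,\Pi_j\rangle\to\langle\Pi_i,\Pi_j\rangle+z_{ij} \ ,\nonumber\\
\langle N,\Pi_j\rangle\to\langle N,\Pi_j\rangle+\Psi_N\,t_j \ ,\qquad\langle E,\Pi_j\rangle\to\langle E,\Pi_j\rangle+\Psi_E\,t_j \ ,
\end{gather}
with $y_{ij}$ and $z_{ij}$ symmetric. There are 18 unknowns. At $w=0$ the equations read
\beq
x_j=\Psi_N\,t_j \ ,\qquad y_{ij}=z_{ij}=0 \ ,\qquad(\Psi_N^2+\Psi_E^2)\,t_j=0 \ ,
\eeq
so the linear system is non-singular. For small $w$ it therefore has a unique solution, which is smooth and vanishes at $w=0$. The resulting inner product remains positive definite.

By uniqueness, this solution is covariant under rotations and reflections, and this takes care of the conditions that we left out. The antisymmetric part of the second condition in \eqref{four} is an axial vector built from $w$, and hence vanishes. The difference between the two sides of the fourth is a tensor built from $w$ that is antisymmetric in $i$ and $l$. It must be a multiple of $w_i\delta_{lj}-w_l\delta_{ij}$, and since its trace vanishes it is zero. Thus all of \eqref{four} holds.

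The remaining conditions in \eqref{symm} involve the flux of $Q_i$, which we can change through the force. Define linear functions $\hat\sigma_{ij}$ by
\beq
\langle\hat\sigma_{ij},X\rangle=\langle Q_i,F_X^j\rangle\quad(X=N,E,\Pi_l) \ ,\qquad\langle\hat\sigma_{ij},Q_l\rangle={1\over2}\left(\langle\sigma_{ij},Q_l\rangle+\langle\sigma_{lj},Q_i\rangle\right) \ .
\eeq
With $\hat\sigma_{ij}$ in place of $\sigma_{ij}$, equation \eqref{symm} holds for all pairs. Moreover, $\hat\sigma_{ij}=\sigma_{ij}$ at $w=0$, because \eqref{hzero} already symmetrises the system there. The force that effects this replacement,
\beq
f^{(0)}_i=G^{-1}_{il}\left(\partial_j\sigma_{lj}-\partial_j\hat\sigma_{lj}\right) \ ,
\eeq
is linear in $D_jU$ and vanishes at $w=0$. To first order in $w$, at an equilibrium state, it is a polar vector bilinear in $w$ and the gradients. The density gradients cannot contribute to such a vector, so it has the form $b(n,s)\,w\times\Omega$.

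Next we need the analogue of $Z_{ab}$. Let $q_l$ be the variation with $Q_i=\delta_{il}$ and $N=E=\Pi_i=0$. At $w=0$ it has $\mathsf r=0$ and $\mathsf v_i=\delta_{il}\,\M^{-1}\mathsf d/g$. In equilibrium, \eqref{hzero} then gives
\beq
H(q_l,D_jU)=\lambda\,\epsilon_{jlm}\Omega_m \ ,\qquad\lambda={1\over g}\,\mathsf d\cdot\M^{-1}\K\,\mathsf e \ .
\eeq
The factor $\lambda$ vanishes only if $\K\mathsf e$ is parallel to $\M\mathsf e=(\mu,T)$. As $\K\mathsf e=(\partial\Psi/\partial n,\partial\Psi/\partial s)$, this is ruled out by \eqref{nonbaro}. We may therefore define, for any state with small $w$,
\beq
Z_{jl}={1\over\lambda}\,H(q_l,D_jU) \ ,\qquad f_i=f_i^{(0)}+g\,G^{-1}_{il}\,\Phi_l(Z) \ ,
\label{genlaw}
\eeq
where $\Phi_l$ also depends on $n$, $s$ and $w$. The new term adds
\beq
-{g\over\lambda}\,H(\,\cdot\,,q_i)\,{\partial\Phi_i\over\partial Z_{jl}}\,H(q_l,\,\cdot\,)
\eeq
to $H\A^j$. The system stays symmetric hyperbolic provided that $\partial\Phi_i/\partial Z_{jl}$ is symmetric in $i$ and $l$.

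It remains to find such a $\Phi$ with the correct values in equilibrium, and this is where the sum rule enters. Let $\chi(n,s,\Omega)$ be a smooth cut-off, equal to one near $\mathcal C$ and compactly supported in $\Omega>0$. Regarded as a vector field on the space of rotation vectors,
\beq
\phi=\nabla_\Omega\times\left({1\over2}\,\chi\,\Gamma_\parallel\,w\times\Omega\right)+\chi\left({\Gamma_\times\over\Omega}-b\right)w\times\Omega
\label{phi}
\eeq
is smooth, compactly supported and divergence-free. Where $\chi=1$, the curl equals $\Gamma_\parallel w+(\Omega/2)(\partial\Gamma_\parallel/\partial\Omega)\,w_\perp$. By \eqref{sumrule}, $\phi+b\,w\times\Omega$ is then exactly the force \eqref{linear}. Write $\phi=\int\tilde\phi(\kappa)\,e^{i\kappa\cdot\Omega}\,d^3\kappa$, so that $\kappa\cdot\tilde\phi=0$, and set
\beq
\Phi_i(Z)={1\over\pi}\int d^3\kappa\int_0^{2\pi}d\varphi\;\xi_i\,(\xi\cdot\tilde\phi)\,\exp\left[\,i\,(\xi\times\kappa)_j\,Z_{jl}\,\xi_l\right] \ ,
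\label{extension}
\eeq
where $\xi(\varphi)$ runs over the unit circle orthogonal to $\kappa$. Since $\tilde\phi$ decays rapidly, $\Phi$ is smooth. It is also real, covariant and linear in $w$. Differentiation with respect to $Z_{jl}$ produces the factor $\xi_i\xi_l$, so the required symmetry holds. For $Z_{jl}=\epsilon_{jlm}\Omega_m$ the exponent reduces to $i\kappa\cdot\Omega$. The integral of $\xi_i\xi_l/\pi$ over $\varphi$ is the projection orthogonal to $\kappa$, which leaves $\tilde\phi$ unchanged, and so $\Phi=\phi$.

The law \eqref{genlaw} is thus symmetric hyperbolic and has the prescribed coefficients on $\mathcal C$. At $w=0$ its characteristic speeds are those of \eqref{sound}, so by continuity it is causal in a neighbourhood of $\mathcal C$. Finally, since $f$ vanishes at $w=0$ we can write $f_i=\bar\Gamma_{il}w_l$, where the continuous matrix $\bar\Gamma$ reduces to that of \eqref{linear} on $\mathcal C$. The symmetric part of this matrix is positive definite on $\mathcal C$, and hence nearby. This gives the second law and completes the proof of (B).

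\section{Coupling to gravity}

The laws \eqref{law} and \eqref{genlaw} are nonlinear in the gradients, so one more step is needed to obtain an existence theorem. Consider initial data that satisfy the Einstein constraints. Assume that the matter equations on the initial slice have a solution $\partial_tU$ for which the state lies in the causal, symmetric hyperbolic domain. By the implicit function theorem, this is true for all data sufficiently close (in $C^1$) to an equilibrium in that domain. We work locally, in the interior of the matter.

The derivative of the matter equations with respect to $\partial_tU$ is positive definite after multiplication by $H$. We can therefore solve for $\partial_tU$ near the data. In harmonic coordinates, the reduced Einstein equations form a first-order symmetric hyperbolic system for $(g_{ab},\partial_cg_{ab})$ \cite{fm}. Together, the equations for $V=(g_{ab},\partial_cg_{ab},U)$ take the form
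\beq
\partial_tV=\mathcal F(V,\partial_jV) \ .
\eeq
The stress-energy tensor contains no derivatives of $U$, and the matter equations contain no derivatives of the connection. Hence the matrices $\mathcal F^j=\partial\mathcal F/\partial(\partial_jV)$ are block diagonal, and they have a common smooth symmetriser. Introducing $V_i=\partial_iV$ as additional unknowns, and evaluating $\mathcal F$ and its derivatives at $(V,V_j)$, we obtain the quasilinear symmetric hyperbolic system
\beq
\partial_tV-\mathcal F^j\partial_jV=\mathcal F-\mathcal F^jV_j \ ,\qquad\partial_tV_i-\mathcal F^j\partial_jV_i={\partial\mathcal F\over\partial V}\,V_i \ .
\eeq
In three space dimensions, such a system has a unique local solution for data in the Sobolev space $H^r$ with integer $r\ge3$, and this solution depends continuously on the data \cite{kato}. The difference $V_i-\partial_iV$ obeys a homogeneous linear system with the same principal part, so it remains zero. As $\nabla_aT^{ab}=0$ is one of our equations, the harmonic condition propagates in the usual way. We conclude that \emph{the Einstein equations coupled to \eqref{eom}, with the force \eqref{law} or \eqref{genlaw}, are locally well-posed for $V\in H^r$ with $r\ge4$}. No signal travels faster than light.

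\section{Concluding remarks}

We have shown that vortex mutual friction can be given a causal and well-posed relativistic formulation using only the two fluxes of \cite{awv}, and we have identified the condition that such a formulation must satisfy. For the standard transverse friction \eqref{standard}, with $\B$ a function of $n$ and $s$, the general solution of the sum rule is
\beq
{\Gamma_\parallel\over\Gamma_\perp}={2\over3}\left(1-{\Omega_0^3\over\Omega^3}\right) \ ,
\eeq
where $\Omega_0^3$ is an integration constant that may depend on $n$ and $s$. If the friction is to remain bounded as $\Omega\to0$, then $\Omega_0=0$ and the ratio is $2/3$. For a given star one can do better, at the cost of introducing a background function. The construction in Section~\ref{general} never differentiates $\Omega_0$ in spacetime, so it may be a prescribed function of position. Taking it just below the equilibrium value of $\Omega$ makes the longitudinal friction as small as we wish, although the domain of validity shrinks in the process.

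The limitations of the model should be kept in mind. The sum rule is a constraint on first-order theories, and we do not claim that a real vortex array obeys it. The dependence on the shear is chosen to ensure hyperbolicity and has not been derived from microphysics. It enters at second order in the departure from corotation, so it does not affect the linearised equations. Because the force has a component along the vorticity, vortex lines are not exactly transported. For a general equation of state the result is restricted to a neighbourhood of corotation, and we have not considered stellar surfaces or carried out numerical tests.

The results also show when a larger model, such as that of \cite{fmg}, is required. If a problem depends on the friction being purely transverse, then Section~\ref{necessary} shows that no first-order law in the two-fluid variables will do. If the relative flow is mainly across the rotation axis, as for the azimuthal lag in a glitch, then the force laws constructed here reproduce the standard friction to linear order and can be evolved without additional vortex fields.

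\end{document}
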